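# An adaptive periodogram test for hidden periodicities in irregularly spaced data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the false alarm probability of the highest periodogram peak when the sampling sites are irregular and the noise has an unknown, nonparametric spectrum. We construct a test whose p-value agrees, up to an explicit vanishing error, with that of the generalized Lomb–Scargle test computed from the true covariance matrix. This holds under the null hypothesis and under signals of any strength. For Gaussian noise the level is therefore asymptotically exact, and ignorance of the spectrum costs no power. The sites may be deterministic, clustered or aliased, provided that a narrow band around each frequency contains polylogarithmically many effectively independent frequencies. Under a stochastic design with any rate of infilling, the statistic has a distribution-free Gumbel limit and attains the sharp detection boundary. The method also extends Hannan's efficient regression estimation to irregularly spaced data.

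## 1. Introduction

Whether the highest peak of a periodogram is a signal or an accident of the noise is among the oldest questions in time series analysis. For equally spaced data it is well understood; see Fisher [10], Hannan [11], Davis and Mikosch [8] and Lin and Liu [17]. One divides the periodogram by an estimate of the spectral density and refers the maximum to a Gumbel law. Many of the data sets for which the question matters, especially in astronomy, are irregularly spaced. There, a wrong model for the noise spectrum is a known source of false discoveries (cf. Vaughan et al. [28]).

To state the problem, suppose that we observe
$$Y_j=m+a\cos(\omega's_j+\vartheta)+Z_j,\qquad j=1,\dots,n,$$
at sites $s_j\in\mathbb R^d$, where $Z_j$ is a stationary field plus measurement error. We wish to test $a=0$ without knowing $\omega$. If the covariance matrix $\Sigma$ of the noise were known, one would fit a sinusoid by generalized least squares (GLS) at every frequency and calibrate the best fit under $N(0,\Sigma)$. Call this the *oracle test*. The problem is to achieve its level and its power when the noise spectrum is unknown and has no parametric form. The corresponding problem for given regressors is to attain the efficiency of GLS, which Hannan [12] solved for equally spaced data.

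The periodogram for irregular sites goes back to Lomb [18] and Scargle [23]; VanderPlas [27] gives a review. For white noise, Baluev [1] derived analytic bounds on the false alarm probability, and Süveges [25] proposed an extreme value calibration. The closest work to ours is that of Delisle, Hara and Ségransan [9], who extended Baluev's formula to correlated Gaussian noise with a given covariance matrix. In spatial regression, Mardia and Marshall [19] obtain efficiency under a correct parametric model. Conley [7], Müller and Watson [21] and Kurisu, Kato and Shao [14] obtain valid inference under unknown dependence, the last for maxima of many averages, but these methods do not recover the efficiency of GLS. To our knowledge, both problems above have remained open for irregular sites.

There are several obstacles. First, the Fourier vectors do not approximately diagonalize $\Sigma$, so whitening cannot be done one frequency at a time. Second, $\Sigma$ becomes ill conditioned under infilling, and the relevant frequency range is unbounded. Third, a general design need not identify the spectrum, and some lags may occur only once. Finally, the approximation must hold at all frequencies simultaneously.

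Our starting point is the central idea of Bandyopadhyay, Lahiri and Nordman [3] (hereafter [BLN]), which builds on Bandyopadhyay and Lahiri [2]. In a region of diameter $\lambda$, two frequencies can be close together and yet *asymptotically distant*, meaning much farther apart than $1/\lambda$. Fourier transforms at such frequencies behave like independent observations, even at irregular sites. [BLN] use this to build an empirical likelihood for covariance parameters.

We use it to show that a covariance estimate which is wrong only in a few directions cannot be wrong at any single frequency. An error at one frequency would be repeated at many nearly independent neighboring frequencies, and so would have high rank. We then construct an estimate $\hat\Sigma$ that is wrong only in a few directions.

Let $p_A$ denote the p-value computed with covariance matrix $A$. The main result is that
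$$p_{\hat\Sigma}-p_\Sigma\to0\quad\text{in probability},\tag{1.1}$$
at an explicit rate, uniformly over signals and over all spectra and designs satisfying the conditions of Section 4. Under the stochastic design of [BLN], with $N$ asymptotically distant search frequencies and Gaussian noise, the highest peak $T^2_{\hat\Sigma}/2$ has the null limit
$$P\big(T_{\hat\Sigma}^2/2-\log N\le u\big)\to\exp(-e^{-u}).\tag{1.2}$$
The same limit holds for every rate of infilling.

Two other ideas are borrowed. Estimation by pairwise tests on a net is due to Le Cam [15] and Birgé [4]. Frequency-shifted copies of a statistic were used as replicates by Subba Rao [24].

The results have limits. The exact level is proved for Gaussian noise, and spectra with poles are not covered. The estimator searches a net of quasi-polynomial size, and the powers of $\log n$ are not optimized. We thus establish what is statistically possible, and make no claim about performance in small samples.

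Section 2 sets up the model and Section 3 describes the method. Conditions are given in Section 4, results in Section 5 and proofs in Section 6.

## 2. Preliminaries

### 2.1. Sampling design and model

The sites $s_1,\dots,s_n\in\mathbb R^d$ are arbitrary and may change with $n$. Partition $\mathbb R^d$ into the unit cubes of the integer lattice. Let $M$ be the number of occupied cubes, $n_j$ the number of sites in the cube containing $s_j$, and $\kappa=\max_jn_j$.

An important special case is the *stochastic design* $s_j=\lambda X_j$, with $\lambda=\lambda_n\ge1$. Here the $X_j$ are i.i.d. and independent of the noise. Their density $f$ is bounded, vanishes outside $[-1/2,1/2]^d$, and is bounded away from zero on some ball. Put $\nu=\min(n,\lambda^d)$. The cases $n/\lambda^d\to c\in(0,\infty)$ and $n/\lambda^d\to\infty$ are the pure and mixed increasing domain structures of [BLN]. Probabilities are conditional on the sites, and "a.s. $(P_X)$" refers to the law of the $X_j$.

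Write $e_\xi=(e^{i\xi's_j})_{j\le n}$. We observe $Y=\mu+Z\in\mathbb R^n$, where $EZ=0$ and
$$\Sigma=\operatorname{Var}(Z)=\int e_\xi e_\xi^*\,\phi(\xi)\,d\xi+\operatorname{diag}(\tau^2+\sigma_j^2).\tag{2.1}$$
The even spectral density $\phi$ and the nugget $\tau^2$ are unknown. The error bars $\sigma_j$ are known and may vanish.

Fix a constant $L\ge4$ with $\sigma_j\le L$. Let $\Omega$ be a set of $N\le n^L$ indices, and let $V_0\subset V_\omega$, $\omega\in\Omega$, be subspaces of $\mathbb R^n$ of dimension at most $L$. We assume $\mu\in\mathcal V=\bigcup_\omega V_\omega$. When testing $H_0:\mu\in V_0$, we also assume $V_\omega\ne V_0$ for every $\omega$.

### 2.2. The generalized periodogram and its properties

For positive definite $A$, put $\langle x,y\rangle_A=x^*A^{-1}y$, with norm $\|\cdot\|_A$. Let $H_0^A$ and $H_\omega^A$ be the orthogonal projections onto $V_0$ and $V_\omega$ for this inner product. Define
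$$T_A(Y)=\max_{\omega\in\Omega}\|H_\omega^AY-H_0^AY\|_A,\qquad F_A(u)=P\big(T_A(A^{1/2}g)\ge u\big),$$
where $g\sim N(0,I_n)$, and let $p_A=F_A(T_A(Y))$. For Gaussian noise, $p_\Sigma$ is uniformly distributed under $H_0$. The signal-to-noise ratio is
$$\rho=\|\mu-H_0^\Sigma\mu\|_\Sigma .$$

Let $\ell=\log n$ and choose $\varepsilon\in[n^{-1},\ell^{-4}]$. The default choice is $\varepsilon=\ell^{-4}$. Put
$$t=\ell/\sqrt\varepsilon,\qquad\delta=\varepsilon t=\ell\sqrt\varepsilon\le1/\ell .$$
The matrix $D_h=\operatorname{diag}(e^{ih's_j})$ shifts frequencies by $h$. With $h$ uniform on $[-\varepsilon^2,\varepsilon^2]^d$, define, for $x\neq0$,
$$\eta_\Sigma(x)=\sup_{w\in\mathbb C^n\setminus\{0\}}\frac{E_h|w^*D_hx|^2}{w^*\Sigma w\;\|x\|_\Sigma^2}.\tag{2.2}$$
Up to a factor close to one, this is the largest mean squared correlation that a single linear statistic can have with the shifted transforms $\langle D_hx,Z\rangle_\Sigma$. Thus $1/\eta_\Sigma(x)$ counts the effectively independent frequencies in a narrow band. It replaces the notion of asymptotically distant frequencies when the design is arbitrary.

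## 3. The adaptive method

### 3.1. Description of the method

Let $\mathcal M$ be the set of matrices (2.1) satisfying (C.1) and (C.2) below. This set does not depend on the data $Y$. By Lemma 6.1, it has a subset $\Theta$ with $\log|\Theta|\le C\ell/\varepsilon$ such that every $\Sigma\in\mathcal M$ has a neighbor $B\in\Theta$ satisfying
$$e^{-\varepsilon}B\le\Sigma\le e^{\varepsilon}B\tag{3.1}$$
in the positive semidefinite order.

For each pair $A,A'\in\Theta$, fix a spectral decomposition
$$A^{-1/2}A'A^{-1/2}=\sum_jr_ju_ju_j^*,\qquad r_1\ge\dots\ge r_n,\tag{3.2}$$
with real orthonormal $u_j$. For an interval $J\subset\{1,\dots,n\}$ let $Q_J=\sum_{j\in J}u_ju_j^*$. Let $m_A$ be a point of $\mathcal V$ nearest to $Y$ in $\|\cdot\|_A$, with ties broken by a fixed ordering of $\Omega$.

We *accept* $A$ if, for all $A'\in\Theta$ and all intervals $J$,
$$\|Q_JA^{-1/2}(Y-m_A)\|\le e^{\varepsilon}\sqrt{|J|}+t,\tag{3.3}$$
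$$\inf_{m\in\mathcal V}\|Q_JA^{-1/2}(Y-m)\|\ge e^{-\varepsilon}\sqrt{|J|}-t.\tag{3.4}$$
In words, the whitened residuals must have the right size on every subspace where a competitor predicts a different size.

Let $\hat\Sigma$ be the first accepted element of $\Theta$ in a fixed ordering, or the first element if none is accepted. The adaptive test at level $\alpha$ rejects $H_0$ when $p_{\hat\Sigma}\le\alpha$. Adding an element of $V_0$ to $Y$ leaves $\hat\Sigma$ unchanged.

### 3.2. Examples of signal spaces

**Example 1 (Hidden periodicity).** Let $V_0$ consist of the constants, let $\Omega\subset\mathbb R^d$, and let $V_\omega$ be spanned by $1$, $\cos\omega's$ and $\sin\omega's$. Then $T_A^2/2$ is the highest peak of the generalized Lomb–Scargle periodogram. The grid $\Omega$ may be heavily oversampled and may extend far beyond the average Nyquist frequency.

**Example 2 (Other templates).** The space $V_0$ may contain a trend, and $V_\omega$ may contain several harmonics or a nonsinusoidal profile. The index $\omega$ then lists all nonlinear parameters.

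**Example 3 (Regression).** For $Y=\mathbf X\beta+Z$, with $\mathbf X$ of full column rank $q\le L$, take $N=1$ and let $V_0=V_\omega$ be the column space of $\mathbf X$. Then $\rho=0$ for every $\beta$.

## 4. Regularity conditions

### 4.1. Notation

The letters $C,c$ denote positive constants depending only on $L$ and $d$, and $n$ is assumed large in terms of these. A *fixed model* is a pair $(\phi,\tau)$ that does not depend on $n$, has $\tau>0$, and satisfies (C.1) for large $n$. In statements about a fixed model, constants may also depend on $\phi$, $\tau$ and $f$.

### 4.2. Conditions

**(C.1)** We have $\tau^2\le n^L$ and $\Sigma\ge n^{-L}I_n$. Either $\phi\equiv0$, or $\phi$ is positive and $d$ times continuously differentiable, with
$$\phi(0)\ge n^{-L},\qquad\phi(\xi)\le n^L(1+|\xi|)^{-d-1/L},$$
$$|\partial^\alpha\log\phi(\xi)|\le L(1+|\xi|)^{-|\alpha|}\quad\text{for }1\le|\alpha|\le d.$$

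**(C.2)** For every nonzero $x\in\mathcal V$, $\eta_\Sigma(x)\le\varepsilon^5/\ell^2$.

**(C.3)** For every orthogonal projection $Q$ of rank $k$ and every $u>0$,
$$P\Big(\big|\,\|Q\Sigma^{-1/2}Z\|-\sqrt k\,\big|>u\Big)\le Le^{-u^2/L}.$$

Condition (C.1) is nonparametric. For $d=1$ its derivative bound essentially says that the spectrum has bounded slope on a log-log plot. For suitable $L$ it covers white noise, Matérn spectra of any smoothness and anisotropy, positive rational spectral densities on the line, and finite sums of these.

Condition (C.3) holds for Gaussian noise. It also holds for any linear transform of independent, standardized, uniformly sub-Gaussian variables (Rudelson and Vershynin [22], Theorem 2.1).

The essential restriction on the design is (C.2). The next result reduces it to simple counts. For Example 1, let $\gamma(\omega)$ be the smallest eigenvalue of $\sum_jn_j^{-1}b_jb_j'$, where $b_j=(1,\cos\omega's_j,\sin\omega's_j)'$.

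**Proposition 4.1.** *Consider a fixed model.*

*(a) For any sites and any $x\neq0$,*
$$\eta_\Sigma(x)\le C\varepsilon^{-2d}\,\frac{\max_jn_jx_j^2}{\sum_jx_j^2/n_j}.$$
*If $\phi>0$, then $\eta_\Sigma(\mathbf 1)\le C\varepsilon^{-2d}/M$.*

*(b) In Example 1, for any sites and any nonzero $x\in V_\omega$,*
$$\eta_\Sigma(x)\le C\varepsilon^{-2d}\min\{\kappa,1/\phi(\omega)\}/\gamma(\omega).$$

*(c) In Example 1 under the stochastic design, suppose that $\nu/\ell\to\infty$ and $\lambda\min_{\omega\in\Omega}|\omega|\to\infty$. Then, a.s. $(P_X)$ for large $n$, every nonzero $x\in\mathcal V$ satisfies $\eta_\Sigma(x)\le C\varepsilon^{-2d}\ell/\nu$.*

The eigenvalue $\gamma(\omega)$ is of order $M$ unless the phases $\omega's_j$, weighted by $1/n_j$, concentrate near two values modulo $2\pi$. Apart from such frequencies, when $\phi>0$ and the band is bounded, (C.2) holds with $\varepsilon=\ell^{-4}$ for *every* design with $M\ge\ell^{23+8d}$. Under the stochastic design, $\nu\ge\ell^{24+8d}$ suffices for any band and any rate of infilling.

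## 5. Asymptotic behavior of the adaptive statistic

### 5.1. Results for arbitrary designs

The first result shows that $\hat\Sigma$ can replace $\Sigma$ in all the least squares fits at once.

**Theorem 5.1.** *Suppose that (C.1)–(C.3) hold and $\mu\in\mathcal V$. With probability at least $1-1/n$, the following hold.*

*(a) There is an orthogonal matrix $O$ such that*
$$\|O\hat\Sigma^{-1/2}x-\Sigma^{-1/2}x\|\le C\varepsilon\|x\|_\Sigma\quad\text{for all }x\in\mathcal V.$$

*(b) For all $\omega\in\Omega$, $\|H_\omega^{\hat\Sigma}Y-H_\omega^\Sigma Y\|_\Sigma\le C(\delta+\varepsilon\rho)$, and the same bound holds for $H_0$.*

Under strong aliasing, the highest peak need not be the best statistic even for the oracle. We therefore also consider, for a prior $\pi$ on $\mathcal V$,
$$\Lambda_A=\int\exp\Big\{\langle m-H_0^Am,Y\rangle_A-\tfrac12\|m-H_0^Am\|_A^2\Big\}\,\pi(dm).$$
The *risk* of a test is its type I error plus its $\pi$-average type II error.

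**Theorem 5.2.** *Suppose that (C.1)–(C.3) hold.*

*(a) For every $\mu\in\mathcal V$, with probability at least $1-1/n$,*
$$|p_{\hat\Sigma}-p_\Sigma|\le C\delta\sqrt\ell .$$
*In particular, for Gaussian noise under $H_0$,*
$$\sup_{0\le\alpha\le1}|P(p_{\hat\Sigma}\le\alpha)-\alpha|\le C\delta\sqrt\ell .$$

*(b) Let the noise be Gaussian and let $\pi$ be supported on signals with $\rho\le\rho_n$, where $\rho_n\delta\to0$. The test rejecting when $\Lambda_{\hat\Sigma}>1$ has risk within $o(1)$ of the smallest risk of any test that knows $\Sigma$ and is invariant under translations by $V_0$.*

**Remark 5.1.** The error $\delta\sqrt\ell$ is at most $\ell^{-1/2}$. If $\eta_\Sigma$ is polynomially small in $n$, one can take $\varepsilon$ polynomially small. Part (a) then gives vanishing *relative* error for false alarm probabilities as small as a power of $n$. The range of $\rho_n$ in (b) extends well beyond the detection scale $\sqrt\ell$.

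### 5.2. Results under the stochastic design

For general designs, no formula depending only on $N$ can give the false alarm probability, since distinct frequencies may be exact aliases. Under the stochastic design, the classical law returns.

**Theorem 5.3.** *Consider Example 1 with Gaussian noise, a fixed model, the stochastic design and $\varepsilon=\ell^{-4}$. Suppose that $\nu\ge\ell^{24+8d}$ and $\log N/\log\ell\to\infty$. Suppose also that $\lambda$ times the smallest distance among the $2N+1$ points $0,\pm\omega$ $(\omega\in\Omega)$ tends to infinity. Fix $\beta\in(0,1)$. Then, a.s. $(P_X)$:*

*(a) Under $H_0$, (1.2) holds for every $u\in\mathbb R$.*

*(b) Uniformly over $\mu\in\mathcal V$ with $\rho^2\ge2(1+\beta)\log N$, $p_{\hat\Sigma}\to0$ in probability.*

*(c) Any level $\alpha$ test, even one that knows $\Sigma$, has power at most $\alpha+o(1)$ against some $\mu\in\mathcal V$ with $\rho^2=2(1-\beta)\log N$.*

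**Remark 5.2.** Neither the procedure nor the limit depends on $f$ or on the behavior of $n/\lambda^d$. The user does not have to decide which asymptotic structure applies.

### 5.3. Efficient regression

In Example 3, let $\hat\beta_A=(\mathbf X'A^{-1}\mathbf X)^{-1}\mathbf X'A^{-1}Y$.

**Theorem 5.4.** *(a) Under (C.1)–(C.3), $\|\mathbf X(\hat\beta_{\hat\Sigma}-\hat\beta_\Sigma)\|_\Sigma\le C\delta$ with probability at least $1-1/n$. For Gaussian noise,*
$$\|\mathbf X(\hat\beta_{\hat\Sigma}-\beta)\|^2_{\hat\Sigma}\xrightarrow{d}\chi^2_q .$$
*For a constant mean and a fixed model with $\phi>0$, (C.2) holds with $\varepsilon=\ell^{-4}$ for every design with $M\ge\ell^{23+8d}$.*

*(b) If $M$ stays bounded and $L$ is large enough, no estimator of the GLS variance $\|\mathbf 1\|_\Sigma^{-2}$ is ratio-consistent under every fixed Gaussian model.*

Thus the number of occupied cubes must diverge for the conclusion of Theorem 5.1(a) to hold for the mean, and a power of $\log n$ is enough.

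## 6. Proofs of the results

### 6.1. Notation and lemmas

For $w\in\mathbb C^n$ write $W(\xi)=w^*e_\xi$, so that
$$w^*\Sigma w=\int|W|^2\phi+\sum_j(\tau^2+\sigma_j^2)|w_j|^2,\qquad\|x\|_\Sigma^2=\sup_{w\ne0}\frac{|w^*x|^2}{w^*\Sigma w}.\tag{6.1}$$
Integrating the gradient bound in (C.1) along a segment gives
$$\phi(\xi+h)\le\phi(\xi)(1+|h|)^{C}\quad\text{for all }\xi,h.\tag{6.2}$$
We also use a standard large sieve inequality (cf. Montgomery [20]):
$$\int_{\|\xi-\xi_0\|_\infty\le1}|W(\xi)|^2\,d\xi\le C\sum_jn_j|w_j|^2.\tag{6.3}$$
To prove it, bound the indicator by $Ce^{-|\xi-\xi_0|^2}$. The integral is then at most $C\sum_{j,k}|w_jw_k|e^{-|s_j-s_k|^2/4}$. This is at most $C$ times the sum over unit cubes of $(\sum_{s_j\in\text{cube}}|w_j|)^2$, and Cauchy–Schwarz gives (6.3).

**Lemma 6.1.** *There is a set $\Theta\subset\mathcal M$ satisfying (3.1) with $\log|\Theta|\le C\ell/\varepsilon$.*

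*Proof.* By (C.1) there is a constant $K$ such that
$$n\int_{\|\xi\|_\infty>n^K}\phi\le n^{-L-2}$$
for all admissible $\phi$. Cover $\{\|\xi\|_\infty\le n^K\}$ by $O(\ell)$ cubes, each with side comparable to one plus its distance from the origin.

Rescale one of these cubes to unit size. On it, $\log\phi$ minus its central value is bounded by $C$, together with its derivatives up to order $d$. By the Kolmogorov–Tikhomirov bound ([26], Theorem 2.7.1), such functions have sup-norm $\varepsilon$-entropy $O(1/\varepsilon)$. The central value is $O(\ell)$ by (6.2), which adds entropy $O(\log(\ell/\varepsilon))=O(1/\varepsilon)$.

Hence $\mathcal M$ splits into $\exp(C\ell/\varepsilon)$ groups with the following properties. Within a group, the log-spectra differ by at most $\varepsilon/2$ on $\{\|\xi\|_\infty\le n^K\}$, or all the spectra vanish. The nuggets differ by at most $n^{-L-2}$. Two members of a group therefore satisfy
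$$\Sigma_1\le e^{\varepsilon/2}\Sigma_2+2n^{-L-2}I_n\le(e^{\varepsilon/2}+2n^{-2})\Sigma_2\le e^\varepsilon\Sigma_2 .$$
Choose one member of each group. ∎

The next lemma is where the near independence of neighboring frequencies is used. For $A,B\in\mathcal M$, take the decomposition (3.2) of $A^{-1/2}BA^{-1/2}$ and write $\tilde x_j=u_j^*A^{-1/2}x$. Define
$$G(x)=\|x\|_A^2+\|x\|_B^2-4\|x\|_{A+B}^2=\sum_j\psi(r_j)|\tilde x_j|^2,$$
where
$$\psi(r)=1+\frac1r-\frac4{1+r}=\frac{(r-1)^2}{r(1+r)}.$$

**Lemma 6.2.** *Suppose that at most $8t^2/\varepsilon^2$ of the $r_j$ lie outside $[e^{-5\varepsilon},e^{5\varepsilon}]$. Then, for all $x\in\mathcal V$,*
$$\sum_j(1-r_j^{-1/2})^2\tilde x_j^2\le G(x)\le C\varepsilon^2\|x\|_B^2 .$$

*Proof.* Replacing a matrix $\Sigma$ of the form (2.1) by $D_h^*\Sigma D_h$ changes $\phi$ to $\phi(\cdot+h)$ and leaves the diagonal term unchanged. By (6.2), for $\|h\|_\infty\le\varepsilon^2$,
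$$e^{-C\varepsilon^2}\Sigma\le D_h^*\Sigma D_h\le e^{C\varepsilon^2}\Sigma .$$
This holds for $A$, $B$ and $A+B$, and hence for their inverses. With $S=\|x\|_A^2+\|x\|_B^2$, it follows that
$$G(x)\le E_hG(D_hx)+C\varepsilon^2S.$$

Indices with $r_j\in[e^{-5\varepsilon},e^{5\varepsilon}]$ have $\psi(r_j)\le C\varepsilon^2$. Together they contribute at most $C\varepsilon^2S$ to $E_hG(D_hx)$.

For any other index put $w=A^{-1/2}u_j$, so that $w^*Aw=1$ and $w^*Bw=r_j$. Applying (C.2) to both $A$ and $B$ gives
$$\psi(r_j)E_h|w^*D_hx|^2\le(1+r_j^{-1})E_h|w^*D_hx|^2\le\varepsilon^5\ell^{-2}S.$$
There are at most $8\ell^2/\varepsilon^3$ such indices. Hence $G(x)\le C\varepsilon^2S$.

Finally,
$$(1-r^{-1/2})^2=\frac{(r-1)^2}{r(1+\sqrt r)^2}\le\psi(r),$$
which is the first inequality. Since $\|x\|_A^2=\sum\tilde x_j^2$ and $\|x\|_B^2=\sum\tilde x_j^2/r_j$, it also gives $(\|x\|_A-\|x\|_B)^2\le C\varepsilon^2S$. Therefore $S\le3\|x\|_B^2$. ∎

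Now fix the true $(\mu,\Sigma)$ and a neighbor $B\in\Theta$ as in (3.1). By invariance under $V_0$, we may assume $H_0^\Sigma\mu=0$, so that $\|\mu\|_\Sigma=\rho$. For $A\in\Theta$, using the decomposition of the pair $(A,B)$, put
$$J_*=\{j:r_j>4\},\qquad\Delta_A=\sum_{j\notin J_*}(1-r_j^{-1})A^{-1/2}u_ju_j^*A^{-1/2}.$$

**Lemma 6.3.** *There is an event $\mathcal E$ of probability at least $1-1/n$ on which the following hold.*

*(a) Take any pair $A,A'\in\Theta$ and any interval $J$. If the covariance matrix of $Q_JA^{-1/2}Z$ has its eigenvalues on the range of $Q_J$ in $[a_-^2,a_+^2]$, then*
$$a_-\big(\sqrt{|J|}-t/9\big)\le\inf_{m\in\mathcal V}\|Q_JA^{-1/2}(Y-m)\|\le\|Q_JA^{-1/2}Z\|\le a_+\big(\sqrt{|J|}+t/9\big).$$

*(b) If $\Delta$ is one of $\Sigma^{-1}$, $B^{-1}$, $B^{-1}-\Sigma^{-1}$ or $\Delta_A$ $(A\in\Theta)$, then for all $\omega$ and all $x\in V_\omega+\mathbb R\mu$,*
$$|x^*\Delta Z|\le(t/9)\,\|\Sigma^{1/2}\Delta x\| .$$

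*Proof.* Let $y=\Sigma^{-1/2}Z$, and consider any deterministic family of at most $\exp(C\ell/\varepsilon)$ subspaces. Since $t^2=\ell^2/\varepsilon$, (C.3) and a union bound show that, with probability at least $1-1/n$, the projection of $y$ onto each of them has norm within $t/10$ of the square root of its dimension.

For (b), include the spaces $\Sigma^{1/2}\Delta(V_\omega+\mathbb R\mu)$, which have dimension at most $L+1$.

For the last inequality in (a), include the row spaces of $Q_JA^{-1/2}\Sigma^{1/2}$. The nonzero singular values of this matrix lie in $[a_-,a_+]$. The middle inequality follows by taking $m=\mu$.

For the first inequality, let $Q$ project onto the part of the range of $Q_J$ orthogonal to $Q_JA^{-1/2}(V_\omega+\mathbb R\mu)$. Its rank is at least $|J|-L-1$, and for $m\in V_\omega$,
$$\|Q_JA^{-1/2}(Y-m)\|\ge\|QA^{-1/2}\Sigma^{1/2}y\|.$$
Include the row spaces of the matrices $QA^{-1/2}\Sigma^{1/2}$, whose nonzero singular values are at least $a_-$. In all we have used $O(|\Theta|^2n^2N)$ subspaces. ∎

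**Lemma 6.4.** *On $\mathcal E$ the matrix $B$ is accepted. If $A$ is any accepted matrix, then the pair $(A,B)$ satisfies the hypothesis of Lemma 6.2, and*
$$\|Q_{J_*}A^{-1/2}(Y-m_A)\|\le4t.\tag{6.4}$$

*Proof.* Since $\|Y-m_B\|_B\le\|Y-\mu\|_B$, we have
$$\|m_B-\mu\|_B^2\le2\langle m_B-\mu,Z\rangle_B .$$
Lemma 6.3(b) and (3.1) give $\|m_B-\mu\|_B\le t/4$. Lemma 6.3(a), with $a_\pm=e^{\pm\varepsilon/2}$, now yields (3.3) and (3.4) for $B$.

Let $A$ be accepted. We apply Lemma 6.3(a) to the pair $(A,B)$ and three intervals, writing $k=|J|$.

For $J=\{j:r_j>e^{5\varepsilon}\}$ we may take $a_-=e^{2\varepsilon}$. By (3.3),
$$e^{2\varepsilon}(\sqrt k-t/9)\le e^\varepsilon\sqrt k+t,$$
so $\sqrt k\le2t/\varepsilon$.

For $J=\{j:r_j<e^{-5\varepsilon}\}$ we may take $a_+=e^{-2\varepsilon}$. By (3.4),
$$e^{-\varepsilon}\sqrt k-t\le e^{-2\varepsilon}(\sqrt k+t/9),$$
so again $\sqrt k\le2t/\varepsilon$.

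For $J=J_*$ we may take $a_-=2e^{-\varepsilon/2}$. Then (3.3) gives $\sqrt k\le2t$, and substituting this back into (3.3) gives (6.4). ∎

The last lemma concerns the stochastic design. Put
$$v(\xi)=\lambda^{-d}\phi(\xi)+n^{-1},\qquad\Xi=\{0\}\cup\Omega\cup(-\Omega).$$
The two terms of $v$ correspond to the two components of the mean periodogram in [BLN]. The restriction to small sets in part (a) follows the Halász–Montgomery method [20].

**Lemma 6.5.** *Consider a fixed model and the stochastic design, with $\nu/\ell\to\infty$. There is a constant $K$ such that, a.s. $(P_X)$ for large $n$, the following hold for every $S\subset\Xi$ whose points are at least $K/\lambda$ apart.*

*(a) If $|S|\le n^{1/3}$, then $\sum_{\omega\in S}v(\omega)|W(\omega)|^2\le Cw^*\Sigma w$ for all $w$. Consequently,*
$$\Big\|\sum_{\omega\in S}a_\omega e_\omega\Big\|_\Sigma^2\le C\sum_{\omega\in S}|a_\omega|^2/v(\omega).$$

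*(b) If $|S|\le5$, then*
$$\Big\|\sum_{\omega\in S}a_\omega e_\omega\Big\|_\Sigma^2\ge c\sum_{\omega\in S}|a_\omega|^2/v(\omega).$$

*Proof.* Each probability bound below holds simultaneously over the points or pairs of $\Xi$, outside an event of $P_X$-probability $O(n^{-2})$. The Borel–Cantelli lemma then applies.

(a) Choose a Schwartz function $k$ with $\int k(\xi)e^{i\xi'x}d\xi=1$ on $[-1/2,1/2]^d$. Then
$$W(\omega)=\lambda^d\int W(\xi)k(\lambda(\xi-\omega))\,d\xi.$$
Cauchy–Schwarz and (6.2) give
$$\lambda^{-d}\phi(\omega)|W(\omega)|^2\le C\int|W(\xi)|^2\phi(\xi)\,(1+\lambda|\xi-\omega|)^C\,|k(\lambda(\xi-\omega))|\,d\xi .$$
By separation, the sum over $S$ is at most $C\int|W|^2\phi$.

Next consider the Gram matrix $(n^{-1}e_\omega^*e_\xi)_{\omega,\xi\in S}$. Its expectation has norm at most $C$, by the boundedness of $f$ and (6.3) applied to the points $\lambda\omega$. By Hoeffding's inequality its entries deviate from their means by at most $C\sqrt{\ell/n}$. Since $|S|\le n^{1/3}$, its norm is at most $C$. Thus
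$$n^{-1}\sum_{\omega\in S}|W(\omega)|^2\le C\|w\|^2\le Cw^*\Sigma w.$$
This proves the first bound. The second follows from (6.1) and Cauchy–Schwarz.

(b) Let $\chi$ be a smooth probability density supported in a ball on which $f$ is bounded below, and let $\hat\chi$ be its characteristic function. Put
$$c_j=\frac{\chi(X_j)}{nf(X_j)}\le\frac Cn,\qquad R(\xi)=\sum_jc_je^{i\xi's_j}.$$
Then $E_XR(\xi)=\hat\chi(\lambda\xi)$. By Hoeffding's inequality, $|R(\xi)-\hat\chi(\lambda\xi)|\le C\sqrt{\ell/n}$ for $\xi\in\Xi-\Xi$.

For $\omega\in\Xi$, let $U_\omega$ be the $L^2(\phi)$-norm of $R(\cdot-\omega)-\hat\chi(\lambda(\cdot-\omega))$. This is the norm of a sum of centered i.i.d. vectors of norm at most $C/n$, so $E_XU_\omega\le Cn^{-1/2}$. By Plancherel's theorem, the weak variance of the sum satisfies
$$\varsigma^2\le\frac Cn\sup_{\int|u|^2\phi\le1}\int\Big|\int u(\xi)\phi(\xi)e^{i\lambda\xi'x}d\xi\Big|^2f(x)\,dx\le\frac{C}{n\lambda^d}.$$
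Talagrand's inequality, in the form of Bousquet [5], gives
$$U_\omega\le2E_XU_\omega+C(\varsigma\sqrt z+z/n)$$
with probability at least $1-e^{-z}$. Taking $z=C\ell$ shows that $U_\omega\le Cn^{-1/2}$ for all $\omega\in\Xi$.

The vector $w=(c_je^{i\omega's_j})_j$ has $W(\xi)=R(\xi-\omega)$. By (6.1) and (6.2),
$$w^*\Sigma w\le2\int|\hat\chi(\lambda(\xi-\omega))|^2\phi(\xi)\,d\xi+2U_\omega^2+C/n\le Cv(\omega).$$

Now let $x=\sum_{\xi\in S}a_\xi e_\xi$, and choose $\omega\in S$ to maximize $|a_\omega|^2/v(\omega)$. For the corresponding $w$,
$$|w^*x|\ge|a_\omega|\Big(R(0)-\sum_{\xi\in S\setminus\{\omega\}}|R(\xi-\omega)|\sqrt{v(\xi)/v(\omega)}\Big).$$
The ratio $v(\xi)/v(\omega)$ is bounded both by $(1+\lambda|\xi-\omega|)^C$ and by $Cn/\nu$. Each term of the sum is therefore at most
$$\sup_{|z|\ge K}|\hat\chi(z)|(1+|z|)^C+C\sqrt{\ell/\nu}\le1/10$$
for large $K$ and $n$. Since $R(0)\to1$, we get $|w^*x|\ge|a_\omega|/2$. The claim follows from (6.1). ∎

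### 6.2. Proofs of the main results

**Proof of Theorem 5.1.** Work on $\mathcal E$ and write $A=\hat\Sigma$. By Lemma 6.4, $A$ is accepted and Lemma 6.2 applies to $(A,B)$.

The maps $x\mapsto(\tilde x_j)$ and $x\mapsto(r_j^{-1/2}\tilde x_j)$ equal $A^{-1/2}$ and $B^{-1/2}$ followed by orthogonal matrices. By (3.1) and polar decomposition, $B^{-1/2}\Sigma^{1/2}$ is within $C\varepsilon$ of an orthogonal matrix. Part (a) now follows from Lemma 6.2. In particular,
$$|\langle x,y\rangle_A-\langle x,y\rangle_\Sigma|\le C\varepsilon\|x\|_\Sigma\|y\|_\Sigma\qquad(x,y\in\mathcal V).\tag{6.5}$$

For $x\in\mathcal V$ we have
$$\langle x,Z\rangle_A-\langle x,Z\rangle_\Sigma=x^*(B^{-1}-\Sigma^{-1})Z+x^*\Delta_AZ+\sum_{j\in J_*}(1-r_j^{-1})\tilde x_j\tilde Z_j .$$
By Lemma 6.3(b) and (3.1), the first term is at most $C\varepsilon t\|x\|_\Sigma$ in absolute value. So is the second, because
$$\|\Sigma^{1/2}\Delta_Ax\|^2\le e^\varepsilon\sum_{j\notin J_*}(1+r_j)\psi(r_j)\tilde x_j^2\le5e^\varepsilon G(x).$$

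On $J_*$ we have $\psi(r_j)\ge9/20$. Hence $\|Q_{J_*}A^{-1/2}x\|\le C\varepsilon\|x\|_\Sigma$ for every $x\in\mathcal V$. Writing $Z=(Y-m_A)+m_A-\mu$ and using (6.4),
$$\|Q_{J_*}A^{-1/2}Z\|\le4t+C\varepsilon(\|m_A\|_\Sigma+\rho).$$
Cauchy–Schwarz now bounds the third term. Adding (6.5) with $y=\mu$, we obtain
$$|\langle x,Y\rangle_A-\langle x,Y\rangle_\Sigma|\le C\big(\delta+\varepsilon\rho+\varepsilon^2\|m_A\|_\Sigma\big)\|x\|_\Sigma .\tag{6.6}$$
Lemma 6.3(b) also gives
$$|\langle x,Y\rangle_\Sigma|\le(t+\rho)\|x\|_\Sigma\qquad(x\in\mathcal V).\tag{6.7}$$

Take $x=m_A$ in (6.6) and (6.7). Since $\|m_A\|_A^2=\langle m_A,Y\rangle_A$, the term in $\varepsilon^2$ can be absorbed using (6.5), and we find $\|m_A\|_\Sigma\le C(t+\rho)$. Therefore
$$|\langle x,Y\rangle_A-\langle x,Y\rangle_\Sigma|\le C(\delta+\varepsilon\rho)\|x\|_\Sigma\qquad(x\in\mathcal V).\tag{6.8}$$

Finally, let $y=H_\omega^\Sigma Y$ and $x=H_\omega^AY-y$. Then $\|y\|_\Sigma\le t+\rho$ by (6.7), and
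$$\|x\|_A^2=\big[\langle x,Y\rangle_A-\langle x,Y\rangle_\Sigma\big]+\big[\langle x,y\rangle_\Sigma-\langle x,y\rangle_A\big].$$
By (6.5) and (6.8), $\|x\|_\Sigma\le C(\delta+\varepsilon\rho)$. The same argument applies to $H_0$. ∎

**Proof of Theorem 5.2.** (a) Work on $\mathcal E$ with $A=\hat\Sigma$. Theorem 5.1 and (6.7) give
$$|T_A(Y)-T_\Sigma(Y)|\le C(\delta+\varepsilon\rho).\tag{6.9}$$

Let $\Pi_\omega^A$ be the Euclidean projection onto $A^{-1/2}V_\omega\ominus A^{-1/2}V_0$. Then $F_A$ is the survival function of $\max_\omega\|\Pi_\omega^Ag\|$. By Theorem 5.1(a), the matrix $O\Pi_\omega^AO^*-\Pi_\omega^\Sigma$ has norm at most $C\varepsilon$, and its rank is at most $2L$. Rotational invariance of $g$ and a union bound give
$$F_\Sigma(u+C\varepsilon\sqrt\ell)-n^{-1}\le F_A(u)\le F_\Sigma(u-C\varepsilon\sqrt\ell)+n^{-1}.$$

The variable $U=\max_\omega\|\Pi_\omega^\Sigma g\|$ is the supremum of a centered Gaussian process with unit variances, and $EU\le C\sqrt\ell$. For such a supremum, Chernozhukov, Chetverikov and Kato ([6], Theorem 2.1) prove that
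$$P(|U-u|\le a)\le4a(EU+1).$$
Thus $F_\Sigma$ is Lipschitz with constant $C\sqrt\ell$. Together with (6.9), this proves the bound when $\rho\le2t$.

If $\rho>2t$, then $T_\Sigma(Y)\ge\langle\mu,Y\rangle_\Sigma/\rho\ge\rho-t/9$. By (6.9), both statistics exceed $t\ge\ell^3$, and both p-values are at most $1/n$.

The statement about the level follows from the uniformity of $p_\Sigma$.

(b) The exponent in $\Lambda_A$ is unchanged when elements of $V_0$ are added to $m$ or $Y$. We may thus take $m$ and $\mu$ to be $\Sigma$-orthogonal to $V_0$. On $\mathcal E$, (6.5) gives $\|H_0^Am\|_\Sigma\le C\varepsilon\rho_n$. By (6.5), (6.7) and (6.8),
$$|\log\Lambda_{\hat\Sigma}-\log\Lambda_\Sigma|\le a_n:=C\rho_n(\delta+\varepsilon\rho_n),$$
and $a_n\to0$ because $\varepsilon\le\delta^2$. This bound fails with probability at most $1/n$ under the null and under the mixture alternative.

Now $\Lambda_\Sigma$ is the likelihood ratio of the maximal invariant $Y-H_0^\Sigma Y$. The best invariant test therefore rejects when $\Lambda_\Sigma>1$. The excess risk of the adaptive test is
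$$E_0\big[|\Lambda_\Sigma-1|\,\mathbf 1\{\text{the two tests disagree}\}\big]\le e^{a_n}-1+2/n\to0 .\qquad∎$$

**Proof of Proposition 4.1.** Sum (6.3) over unit frequency cubes, weighted by the supremum of $\phi$ on each. This gives $\Sigma\le C\operatorname{diag}(n_j)$, so
$$\|x\|_\Sigma^2\ge c\sum_jx_j^2/n_j.\tag{6.10}$$
By (6.3) and $\tau>0$,
$$E_h|w^*D_hx|^2\le C\varepsilon^{-2d}\big(\max_jn_jx_j^2\big)\,w^*\Sigma w.$$
This proves the first bound in (a).

The same inequality for $x=e_\xi$, combined with (6.1) and (6.2), gives
$$E_h|w^*D_he_\xi|^2\le C\varepsilon^{-2d}\min\{\kappa,1/\phi(\xi)\}\,w^*\Sigma w.\tag{6.11}$$
Taking $\xi=0$ and using $\sum_j1/n_j=M$ in (6.10) completes (a).

For (b), write $x=a_0e_0+ae_\omega+\bar ae_{-\omega}$ and apply (6.11) to each term, noting that $\phi(\omega)\le C\phi(0)$. By (6.10), $\|x\|_\Sigma^2\ge c\gamma(\omega)(a_0^2+|a|^2)$, and (b) follows.

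For (c), use Lemma 6.5(b) in place of (6.10). This yields
$$\eta_\Sigma(x)\le C\varepsilon^{-2d}\max_{\xi\in\Xi}v(\xi)\min\{\kappa,1/\phi(\xi)\}\le C\varepsilon^{-2d}(\lambda^{-d}+\kappa/n).$$
Given $X_j$, the count $n_j-1$ is binomial with mean at most $Cn/\lambda^d$. Bernstein's inequality gives $\kappa\le C(n/\lambda^d+\ell)$ for large $n$, a.s. $(P_X)$. This proves (c). ∎

**Proof of Theorem 5.3.** Condition (C.2) holds by Proposition 4.1(c). By (6.9) and Theorem 5.2(a), it suffices to prove (a) and (b) with $\Sigma$ in place of $\hat\Sigma$.

Put $\theta(\omega,\xi)=\|\Pi_\omega^\Sigma\Pi_\xi^\Sigma\|$. We first show that, for all $\xi\in\Omega$,
$$\max_{\omega\neq\xi}\theta(\omega,\xi)\le1-c,\qquad\#\{\omega:\theta(\omega,\xi)>\ell^{-4}\}\le C\ell^8.\tag{6.12}$$

Let $x=a_0e_0+ae_\omega+\bar ae_{-\omega}$ be $\Sigma$-orthogonal to the constants, with $\|x\|_\Sigma=1$. Lemma 6.5(b) gives $|a|^2\le Cv(\omega)$. Since $1\le\|ae_\omega+\bar ae_{-\omega}\|_\Sigma$, Lemma 6.5(a) gives $|a|^2\ge cv(\omega)$.

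Let $y\in V_\xi$ be another such vector, with $\xi\ne\omega$. Lemma 6.5(b), applied to five frequencies, gives $\|x\pm y\|_\Sigma^2\ge c$. This proves the first bound in (6.12).

For $w=\Sigma^{-1}y$ we have $W(0)=0$ and $w^*\Sigma w=1$. Hence $\langle x,y\rangle_\Sigma^2\le Cv(\omega)|W(\omega)|^2$. Let $y$ run through an orthonormal basis of its two-dimensional space and apply Lemma 6.5(a). We get
$$\sum_{\omega\in S}\theta(\omega,\xi)^2\le C\quad\text{whenever }|S|\le n^{1/3},$$
which implies the second bound in (6.12).

(a) Replace each norm $\|\Pi_\omega^\Sigma g\|$ by the maximum over $k=2\lceil\ell\rceil+1$ equally spaced unit directions in its plane. This changes $T_\Sigma^2$ by $O_p(\log N/\ell^2)=o_p(1)$.

Compare the resulting Gaussian vector with the one whose $N$ blocks have the same laws but are independent. By the normal comparison lemma ([16], Theorem 4.2.1), the distribution functions of the two maxima at a level $z$ differ by at most
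$$\frac1{2\pi}\sum|r|(1-r^2)^{-1/2}\exp\{-z^2/(1+|r|)\},$$
where $r$ runs over the correlations between coordinates in different blocks. For $z^2=2\log N+O(1)$, (6.12) bounds this by
$$Ck^2\ell^{-4}+Ck^2\ell^8N^{1-2/(2-c)}\to0.$$
In the independent case the halved squared norms are i.i.d. standard exponential variables, and the discretization error is again $o_p(1)$. This gives (1.2).

(b) We have $F_\Sigma(u)\le Ne^{-u^2/2}$. Also $T_\Sigma(Y)\ge\rho+\langle\mu,Z\rangle_\Sigma/\rho$, and the last term is standard normal. Hence $p_\Sigma\to0$ in probability, uniformly over the stated signals.

(c) We use a truncated second moment argument (cf. Ingster and Suslina [13]). By (6.12), greedy selection gives $N'\ge N/(C\ell^8)=N^{1-o(1)}$ vectors $x_k\in\mathcal V$ with the following properties in the $\Sigma$-inner product. They have unit norm, are orthogonal to $V_0$, and have pairwise inner products at most $\ell^{-4}$ in absolute value.

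Let $\rho^2=2(1-\beta)\log N$ and $g_k=\langle x_k,Y\rangle_\Sigma$. The uniform mixture of the signals $\rho x_k$ has likelihood ratio
$$\Lambda=\frac1{N'}\sum_ke^{\rho g_k-\rho^2/2}$$
with respect to $\mu=0$. Let $\tilde\Lambda$ retain only the terms with $g_k\le\rho+\sqrt\rho$. Then $E_0\tilde\Lambda=\Phi(\sqrt\rho)\to1$, and
$$E_0\tilde\Lambda^2\le e^{\rho^2\ell^{-4}}+\frac1{N'}e^{\rho^2/2+\rho^{3/2}}\to1.$$
Since $\Lambda\ge\tilde\Lambda$ and $E_0\Lambda=1$, it follows that $E_0|\Lambda-1|\to0$. The average power of any level $\alpha$ test is therefore at most $\alpha+o(1)$. ∎

**Proof of Theorem 5.4.** (a) The first bound is Theorem 5.1(b) with $\rho=0$. For Gaussian noise, $\|\mathbf X(\hat\beta_\Sigma-\beta)\|_\Sigma^2$ is exactly $\chi_q^2$, so Theorem 5.1(a) gives the limit. The last assertion follows from Proposition 4.1(a).

(b) Take $\tau=1$, $\phi_0(\xi)=(1+|\xi|^2)^{-d}$ and $\phi_1=\phi_0+\phi_0^2$. Let $\Sigma_0$ and $\Sigma_1$ be the corresponding covariance matrices.

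Since $M$ is bounded, there is a function $s\mapsto\int k(\xi)e^{i\xi's}d\xi$ that equals one on the occupied cubes and has each Sobolev norm bounded uniformly in $n$. Then $W(\omega)=\int W(\omega+\xi)k(\xi)\,d\xi$. Cauchy–Schwarz and (6.2) give
$$|W(\omega)|^2\le\frac C{\phi_0(\omega)}\int|W|^2\phi_0,\qquad|W(0)|^2\le C\int|W|^2\phi_0^2 .$$

The first inequality yields
$$\operatorname{tr}\Sigma_0^{-1}(\Sigma_1-\Sigma_0)=\int\|e_\xi\|^2_{\Sigma_0}\,\phi_0^2(\xi)\,d\xi\le C.$$
Thus the Kullback–Leibler divergence of $N(0,\Sigma_1)$ from $N(0,\Sigma_0)$ is bounded. No test can separate these laws with both errors tending to zero.

On the other hand, $\|\mathbf 1\|_\Sigma^{-2}=\min\{w^*\Sigma w:W(0)=1\}$. The second inequality therefore gives
$$\|\mathbf 1\|_{\Sigma_1}^{-2}\ge\|\mathbf 1\|_{\Sigma_0}^{-2}+c,$$
while $\|\mathbf 1\|_{\Sigma_0}^{-2}\le C$. A ratio-consistent estimator would separate the two laws, which is impossible. ∎
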